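\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{The sharp degree bound for the integrability of graphs with smallest eigenvalue at least $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-36pt}

\begin{abstract}
We prove that every graph or signed graph with smallest eigenvalue at least $-3$ and minimal degree at least $2485$ is $2$-integrable, and that $2485$ is best possible. We also show that for every $s$ there is a tree with smallest eigenvalue greater than $-3$ which is not $s$-integrable. This disproves two conjectures of Koolen, Yang and Yang.
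\end{abstract}

\textbf{Keywords:} $s$-integrability, signed graph, smallest eigenvalue, root lattice, $E_{10}$

\textbf{AMS classification:} 05C50, 05C22, 11H99

\section{Introduction}

(Further terminology is given in Section \ref{prelim}.) A \emph{signed graph} is a finite simple graph whose edges carry signs $\pm1$. Its adjacency matrix $A$ records these signs, and the degree of a vertex counts edges of both signs. A graph is a signed graph in which all signs are $+1$. If $G$ has smallest eigenvalue $\lambda_{\min}$, then $A-\lfloor\lambda_{\min}\rfloor I$ is the Gram matrix of a generating set of an integral lattice $\Lambda(G)$. A lattice $\Lambda$ is \emph{$s$-integrable} if $\sqrt{s}\Lambda$ embeds in some $\Z^k$, and $G$ is $s$-integrable if $\Lambda(G)$ is.

The root system method of Cameron et al.\ \cite{CGSS} shows that $G$ is $2$-integrable when $\lambda_{\min}\geq-2$. In 2018, Koolen, Yang and Yang proved:

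\begin{theorem}[\cite{KYY}]\label{kyy}
There is a constant $K$ such that every connected graph with smallest eigenvalue at least $-3$ and minimal degree at least $K$ is $2$-integrable.
\end{theorem}

Cao, Koolen, Liu and Yang recently extended this to signed graphs.

\begin{theorem}[\cite{CKLY}]\label{ckly}
There is a constant $K'$ such that, for every connected signed graph $G$ with smallest eigenvalue at least $-3$ and minimal degree at least $K'$, the lattice $\Lambda(G)$ embeds in $\Z^a\oplus E_8^{\,b}$ for some $a$ and $b$.
\end{theorem}

Both proofs use Ramsey's theorem, and neither gives a value for the constant. The complement of the McLaughlin graph leads to $K\geq166$ \cite{KRY,KYY}, and the shorter Leech lattice gives the lower bound $892$ in the signed case \cite{CKLY}. Our main result determines both constants.

\begin{theorem}\label{main}
\begin{enumerate}
\item If a signed graph $G$ has smallest eigenvalue at least $-3$ and minimal degree at least $2485$, then $\Lambda(G)$ embeds in $\Z^a\oplus E_8^{\,b}$ for some $a$ and $b$. In particular, $G$ is $2$-integrable.
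\item There is a connected (unsigned) graph with smallest eigenvalue $-3$ and minimal degree $2484$ which is not $2$-integrable.
\end{enumerate}
\end{theorem}

One may hope to remove the degree condition, or to pass from $-3$ to $-4$, by replacing $2$ with a larger constant. Our second result shows that neither is possible.

\begin{theorem}\label{second}
For every positive integer $s$, each of the following classes has a member which is not $s$-integrable:
\begin{enumerate}
\item the trees with smallest eigenvalue in $(-3,-2)$;
\item the irreducible integral lattices generated by vectors of norm $3$;
\item for any given $k$, the connected graphs with smallest eigenvalue at least $-4$ and minimal degree at least $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The graph in Theorem \ref{main}(ii) is the complement of the disjoint union of the diagram $E_{10}$ and $2478$ isolated vertices. Here $2478=2\cdot1240-2$, and $-1240$ is the norm of the Weyl vector of $E_{10}$. See Example \ref{extremal}.
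\item Parts (i) and (ii) of Theorem \ref{second} disprove Conjectures 5.5 and 5.6 of \cite{KYY}. They also give a negative answer to a question of Ge, Koolen, Liu and Yoshino \cite[Question 4.3]{GKLY}.
\item No proof in this paper depends on a computer search.
\end{enumerate}
\end{remark}

The outline of the proof of Theorem \ref{main}(i) comes from \cite{KYY}: we attach a vector of norm $1$ to each quasi-clique and show that the enlarged Gram matrix is still positive semidefinite. This is the method of Hoffman graphs \cite{WN} and associated Hoffman graphs \cite{KKY,CKLY0}, which we phrase in terms of vectors. Two further ingredients give the exact constant. In Section \ref{local}, Ramsey's theorem is replaced by an estimate for tensor squares, modelled on Balla's work on equiangular lines \cite{Balla}. In Section \ref{forb}, reflections are used to show that $E_{10}$ is the only obstruction which survives at large degree. Section \ref{proof} completes the proof. Section \ref{trees}, which can be read independently, proves Theorem \ref{second}.

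\section{Definitions and preliminaries}\label{prelim}

\subsection{Lattices and forms}

We work with symmetric bilinear forms $(\,,)$ which may be indefinite or degenerate. The \emph{norm} of $u$ is $u^2=(u,u)$. A vector is \emph{negative} if its norm is negative. A family of vectors is \emph{semidefinite} if its span contains no negative vector. A \emph{root} of a lattice is a vector of norm $2$.

A positive definite integral lattice generated by vectors of norm at most $2$ is an orthogonal sum of copies of $\Z$, $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$ \cite{Witt}. It therefore embeds in some $\Z^a\oplus E_8^{\,b}$, which is $2$-integrable (see \cite[Remark 2.2]{KYY}). We also need the following extension of a theorem of Vijayakumar, stated here for Gram matrices.

\begin{theorem}[{\cite[Theorem 4.2]{KYY}}]\label{ten}
If a finite family of vectors of norm $1$ or $2$ with integral inner products is not semidefinite, then some subfamily of at most $10$ vectors is not semidefinite.
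\end{theorem}

\subsection{The lattice $E_{10}$}

The diagram $E_{10}$ is the path $1,2,\dots,9$ together with a node $10$ joined to $7$. The lattice $E_{10}$ has a basis of \emph{simple roots} $r_1,\dots,r_{10}$, where for $i\neq j$ the product $(r_i,r_j)$ is $-1$ if $i$ and $j$ are joined and $0$ otherwise. It is even and has determinant $-1$ and signature $(9,1)$. Put $\rho=\sum\alpha_ir_i$ and $\delta=\sum\delta_ir_i$, where
\begin{align*}
(\alpha_i)&=(30,61,93,126,160,195,231,153,76,115),\\
(\delta_i)&=(0,1,2,3,4,5,6,4,2,3).
\end{align*}
Then $(\rho,r_i)=-1$ for all $i$, so $\rho^2=-\sum\alpha_i=-1240$. Also $\delta^2=0$, $\sum\delta_i=30$ and $\alpha_i\geq38\delta_i$. The following facts are standard; see \cite[Lemma 1.6, Propositions 3.12 and 5.7, and \S5.10]{Kac}.
\begin{itemize}
\item Up to sign, every root is a non-negative combination of the $r_i$ with connected support. If the support is a path, then the non-zero coefficients equal $1$.
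\item Up to sign, every non-zero lattice vector of norm $0$ is the sum of $\delta$ and a non-negative combination of the $r_i$.
\item For every negative $w\in E_{10}\otimes\R$, the simple roots can be chosen so that $(w,r_i)\geq0$ for all $i$.
\end{itemize}
Recall also that negative vectors $u,w\in E_{10}\otimes\R$ satisfy the reversed Cauchy--Schwarz inequality $(u,w)^2\geq u^2w^2$. A \emph{root basis} is a $\Z$-basis consisting of roots.

\begin{lemma}\label{chamber}
Let $Y$ be a root basis of $E_{10}$, and let $w\in E_{10}\otimes\R$ be negative with $|(w,y)|\leq1$ for $y\in Y$. Choose the simple roots so that $c_i:=(w,r_i)\geq0$, and put $\Delta=\sum\alpha_i(1-c_i)$. Then $c_i\leq1$ for all $i$, and the following hold.
\begin{enumerate}
\item $-w^2\leq(1240-\Delta)^2/1240$. In particular, $\Delta<226$ if $-w^2\geq830$.
\item $|(w,p)|\geq30-\Delta/38$ for every non-zero $p\in E_{10}$ of norm $0$.
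\item If $-w^2\geq900$, then at most $21$ pairs $\pm r$ of roots satisfy $|(w,r)|\leq1$. If $-w^2\geq1181$, then only the pairs $\pm r_i$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
Every node lies in the support of some $y\in Y$, so $c_i\leq1$. Part (i) follows from $(w,\rho)=1240-\Delta$, and (ii) from $(w,\delta)=30-\sum\delta_i(1-c_i)$.

If a root $r$ with support $T$ has $|(w,r)|\leq1$, then $\sum_{i\in T}c_i\leq1$, and hence $\Delta\geq\sum_{i\in T}\alpha_i-\max_{i\in T}\alpha_i$. If $-w^2\geq900$, then $\Delta<184$, so $T$ is a node, an edge, $\{1,2,3\}$ or $\{2,3,4\}$. If $-w^2\geq1181$, then $\Delta<30$, so $T$ is a node.
\end{proof}

\begin{example}\label{extremal}
We prove Theorem \ref{main}(ii). Form the orthogonal sum of $E_{10}\otimes\R$ and a space with orthogonal basis $f,s_1,\dots,s_{2478}$, where $f^2=1$ and $s_j^2=2$. It has signature $(2488,1)$. The $2488$ linearly independent vectors $f+r_i$ and $f+s_j$ have Gram matrix $A+3I$, where $A$ is the adjacency matrix of the complement $G_0$ of $E_{10}\cup2478K_1$. They are orthogonal to
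\[
w=\rho+f-\tfrac12\textstyle\sum_js_j,\qquad w^2=-1240+1+1239=0 .
\]
So they span $w^\perp$, which is semidefinite and degenerate. Thus $G_0$ has smallest eigenvalue $-3$. It is connected and has minimal degree $2487-3=2484$.

Suppose that vectors $v_x\in\Z^k$, $x\in V(G_0)$, have Gram matrix $2(A+3I)$. Each has at most $6$ non-zero coordinates. Let $C$ be the clique given by the $s_j$. Fix a coordinate, and for $x\in C$ let $\psi_x$ be the deviation of this coordinate of $v_x$ from its mean over $C$. The vector $\sum\psi_xv_x$ has norm $4\sum\psi_x^2$ and has a coordinate equal to $\sum\psi_x^2$. So $\sum\psi_x^2\leq4$, and $|\psi_x|<\frac12$ for all but at most $16$ vertices $x\in C$.

Hence there is $u\in\Z^k$ such that, in each coordinate, $v_x$ agrees with $u$ for all but at most $16$ vertices $x\in C$. On any $7$ coordinates, at least two of these $v_x$ agree with $u$. It follows in turn that $u$ has at most $6$ non-zero coordinates, that $(u,v_y)=2$ for every vertex $y$, and that $u^2=2$. The ten vectors $v_y-u$, $y\notin C$, then have Gram matrix $\big(2(r_i,r_j)\big)$, which is indefinite. So $G_0$ is not $2$-integrable.
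\end{example}

\subsection{Quasi-cliques}

From here to the end of Section \ref{proof}, $G$ is a signed graph with smallest eigenvalue at least $-3$. Let $V$ be the real vector space with basis $V(G)$ and the semidefinite form with Gram matrix $A+3I$. Let $X$ consist of the basis vectors and their negatives. Two distinct elements of $X$ are \emph{neighbors} if their inner product is $1$. Otherwise it is at most $0$, and they are \emph{non-neighbors}. The number of neighbors of $x\in X$ is the degree of the corresponding vertex. We write $m(S)$ for the mean of a non-empty set $S\subseteq X$, and note that $m(S)^2\leq1+2/|S|$.

\begin{definition}
A set $S\subseteq X$ has \emph{level} $\mu$ if there are $u\in V$ and $\beta>0$ such that $\beta^2\geq\mu u^2$ and $(u,y)\geq\beta$ for all $y\in S$. It is \emph{dense} if $|S|\geq222$ and $\sum_{z\in S\setminus\{y\}}(1-(y,z))^2\leq4$ for all $y\in S$.
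\end{definition}

\begin{lemma}\label{level}
If a non-empty set $S$ has level $\mu$, then some element of $S$ has at least $\mu|S|-3$ neighbors in $S$. In particular, $|S|\leq2/(\mu-1)$ if $\mu>1$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $m(S)^2\geq\mu$. So $\sum_{z\in S}(y,z)\geq\mu|S|$ for some $y\in S$.
\end{proof}

Suppose that every element of $P\subseteq X$ is a neighbor of every element of a non-empty set $T\subseteq X$. For real numbers $h_y$, $y\in P$, with sum $q$, expanding gives
\begin{equation}\label{join}
0\leq\Big(\sum_{y\in P}h_yy-q\,m(T)\Big)^2\leq\sum_{y,z\in P}h_yh_z\big((y,z)-1\big)+\frac{2q^2}{|T|}.
\end{equation}

\begin{lemma}\label{dense}
A set $S\subseteq X$ with $|S|\geq222$ is dense if one of the following holds:
\begin{enumerate}
\item each element of $S$ has at most $d$ non-neighbors in $S$, and $|S|\geq6d+42$;
\item $S$ has level $0.787$.
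\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that the condition for density fails at $y$. Choose a set $P\subseteq S$ of at most five non-neighbors of $y$ such that the numbers $h_z=1-(y,z)$ satisfy $p:=\sum_{z\in P}h_z^2\geq5$. The set $T$ of common neighbors of $P\cup\{y\}$ in $S$ has at least $|S|-1-d-5(d-1)\geq46$ elements. Apply \eqref{join} to $P\cup\{y\}$ with $h_y=p/2$. Since $q\leq3p/2$ and $2p-p^2/2\leq-p^2/10$, we obtain $0\leq-p^2/10+4.5p^2/46$, which is false.

(ii) Take $u^2=1$ and $\beta^2=0.787$ in the definition of level. For $z\in S$, the vector $u-\beta z/3$ has norm at most $1-\beta^2/3$, and its product with each non-neighbor of $z$ in $S$ is at least $\beta$. These non-neighbors thus form a set of level $1.066$. There are at most $30$ of them by Lemma \ref{level}, and (i) applies.
\end{proof}

\begin{lemma}\label{phi}
Let $S$ be dense.
\begin{enumerate}
\item For each $z\in X$ there is a unique $\varphi_S(z)\in\{0,\pm1\}$ such that, among the integers $(z,y)-\varphi_S(z)$ with $y\in S$, the positive ones have sum at most $6$ and the negative ones have sum at least $-6$.
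\item The set $Q=\{z\in X\mid\varphi_S(z)=1\}$ is dense and contains $S$, and $\varphi_Q=\varphi_S$.
\end{enumerate}
We call the sets $Q$ arising in this way \emph{quasi-cliques}. Two distinct quasi-cliques have at most two common elements.
\end{lemma}
\begin{proof}
(i) Put $\psi_y=(z,y-m(S))$, so that $\sum_{y\in S}\psi_y=0$. The matrix $\big((y,y')-1\big)_{y,y'\in S}$ has absolute row sums at most $6$, so $(\sum\psi_yy)^2\leq6\sum\psi_y^2$. As $(z,\sum\psi_yy)=\sum\psi_y^2$, we get $\sum\psi_y^2\leq18$. Let $\varphi$ be an integer nearest to $(z,m(S))$, at distance $\theta$. Since $(z,y)$ is an integer, its variance over $y\in S$ is at least $\theta(1-\theta)$. Thus $|S|\theta(1-\theta)\leq18$, which gives $\theta<0.1$ and $|S|\theta^2<2$. So the integers $h_y=(z,y)-\varphi$ satisfy $\sum h_y^2\leq19$. In particular $\varphi\in\{0,\pm1\}$.

Let $P=\{y\in S\mid h_y>0\}$ and $p=\sum_{y\in P}h_y^2$. Let $T$ consist of the common neighbors $y\in S$ of $P$ with $h_y=0$. Then $|T|\geq222-19-76=127$. The vector in \eqref{join} has product $p$ with $z$, so $p^2\leq3(2p+2p^2/127)$, and $p\leq6$. The negative values are treated by replacing $z$ with $-z$. Uniqueness is clear.

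(ii) Clearly $S\subseteq Q$. The vector $m(S)$ shows that $Q$ has level $(1-\frac6{222})^2/(1+\frac2{222})>0.9$. So $Q$ is dense, and $\varphi_Q=\varphi_S$ by uniqueness.

If $Q\neq Q'$ are quasi-cliques, we may assume that $\varphi_Q(z)<\varphi_{Q'}(z)$ for some $z$. Each $y\in Q\cap Q'$ has $(z,y)>\varphi_Q(z)$ or $(z,y)<\varphi_{Q'}(z)$, so $|Q\cap Q'|\leq12$. By (i), $(m(Q),m(Q'))\leq\frac{18}{222}$. Therefore $u=m(Q)+m(Q')$ has $u^2\leq2+\frac{40}{222}$, while $(u,y)\geq2-\frac4{222}$ on $Q\cap Q'$. So $Q\cap Q'$ has level $1.8$, and Lemma \ref{level} gives $|Q\cap Q'|\leq2$.
\end{proof}

\subsection{Fat vectors and reduced vectors}

Quasi-cliques come in pairs $\pm Q$. For each pair, adjoin to $V$ a new basis vector $f$, and write $Q_f=Q$ and $Q_{-f}=-Q$. Call the resulting space $U$, and let $F$ be the set of all the vectors $\pm f$, the \emph{fat vectors}. Extend the form to $U$ by making the new basis vectors orthonormal and setting $(z,f)=\varphi_{Q_f}(z)$ for $z\in X$. The space $U$ need not be semidefinite. Its radical is denoted by $\rad U$.

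For $y,z\in Q_f$ we have $(y-f,f)=0$ and $(y-f,z-f)=(y,z)-1$. In particular $y-f$ has norm $2$. For $u\in U$ put
\[
e_f(u)=\sum_{y\in Q_f}\max\{0,(u,y-f)\}.
\]
This function is subadditive. By Lemma \ref{phi}, $e_f(z)\leq6$ for $z\in X$ and $e_f(g)\leq2$ for $g\in F$. An element $y$ of $Q_f$ is \emph{exceptional} for $u$ if $(u,y-f)\neq0$. If $u$ is an integral combination of $X\cup F$, then $Q_f$ has at most $e_f(u)+e_f(-u)$ such elements.

Write $u\in U$ as $u=v-\sum a_ff$, where $v\in V$ and the sum has at most one term for each pair $\pm f$, and put $\ell(u)=\sum|a_f|$. For the fat vectors that occur, let $S_f=-S_{-f}$ be non-empty subsets of $Q_f$, and put
\[
\eta_f=m(S_f)-f,\qquad \widehat u=u-\sum a_f\eta_f\in V .
\]
Density gives $|\eta_f^2|\leq2/|S_f|$. If no $S_f$ has an element exceptional for $u$, then $u$ is orthogonal to the $\eta_f$, and so
\begin{equation}\label{basic}
0\leq\widehat u^{\,2}=u^2+\Big(\sum a_f\eta_f\Big)^2 .
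\end{equation}

\begin{lemma}\label{four}
If $f,g\in F$ and $z\in Q_g$, then $e_f(\pm(z-g))\leq4$.
\end{lemma}
\begin{proof}
For $g=\pm f$ this follows from density, so let $g\neq\pm f$. As $-z\in Q_{-g}$, it suffices to treat the plus sign. We already know the lemma with $8$ in place of $4$. Suppose that $e_f(z-g)\geq5$. Choose $P\subseteq Q_f$ with $|P|\leq5$ such that $h_y:=(z-g,y-f)>0$ on $P$ and $p:=\sum_{y\in P}h_y^2\geq5$. The vector
\[
u=\tfrac p2(z-g)-\sum_{y\in P}h_y(y-f)
\]
has $u^2\leq2p-p^2/2\leq-p^2/10$, $|a_f|\leq p$ and $|a_g|=p/2$. Removing the exceptional elements leaves sets $S_f$ and $S_g$ of size at least $222-6\cdot16=126$, and $|(\eta_f,\eta_g)|\leq8/126$. Now \eqref{basic} gives $p^2/10\leq(2+\frac12+8)p^2/126$, which is false.
\end{proof}

It follows that, for any choice of the sets $S_f$,
\begin{equation}\label{cross}
|(\eta_f,\eta_g)|\leq\frac4{\max\{|S_f|,|S_g|\}} .
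\end{equation}
So if the $S_f$ have at least $n$ elements each, none exceptional for $u$, then
\begin{equation}\label{rough}
0\leq\widehat u^{\,2}\leq u^2+\frac{4\ell(u)^2}n,\qquad|(\widehat u-u,y)|\leq\frac{6\ell(u)}n\quad(y\in X).
\end{equation}

If $x\in X$ lies in distinct quasi-cliques $Q_{f_1},\dots,Q_{f_j}$, $j\geq1$, then $x-f_1-\dots-f_j$ has norm $3-j$, and each quasi-clique has at most $4j+4$ elements exceptional for it. The \emph{reduced vector} of $x$ is $\overline x=x-\sum_{f:\,x\in Q_f}f$. It is orthogonal to $F$.

\begin{lemma}\label{three}
Each $x\in X$ lies in at most three quasi-cliques. If it lies in three, then $\overline x\in\rad U$.
\end{lemma}
\begin{proof}
If $x$ lies in four, then \eqref{rough} for $x-f_1-\dots-f_4$ gives $0\leq-1+64/202$. If $x$ lies in three and $\overline x\notin\rad U$, then $(\overline x,y)\geq1$ for some $y\in X$, and \eqref{rough} for $4\overline x-y$ gives $0\leq-5+576/194$. Both inequalities are false.
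\end{proof}

\section{A local result}\label{local}

In this section we show that a large degree forces large quasi-cliques. The first step does not use the minimal degree.

\begin{proposition}\label{edge}
If two neighbors $x,x'\in X$ have at least $826$ common neighbors, then some quasi-clique contains both $x$ and $x'$.
\end{proposition}
\begin{proof}
We compute in the Euclidean space $V/\rad V$. Let $S$ be a set of exactly $n=826$ common neighbors, and let $\E$ denote the average over $y\in S$. Put $v=(x+x')/4$ and $y^*=y-v$. Then $v^2=\frac12$, $(v,y^*)=0$, $(y^*,y^*)=\frac52$, and $(y^*,z^*)\in\{\pm\frac12,-\frac32\}$ for $y\neq z$. For fixed $z$, the vector $v-\frac35z^*$ shows that the set of $y\in S$ with $(y^*,z^*)=-\frac32$ has level $\frac75$. So this set has at most $5$ elements.

The tensors $y^*\otimes y^*$ therefore have Gram matrix $\frac14J+6I+2A'$, where $J$ is the all-ones matrix and $A'$ is the adjacency matrix of a graph with maximal degree at most $5$. Hence $\|\sum\psi_y\,y^*\otimes y^*\|^2\leq16\sum\psi_y^2$ whenever $\sum\psi_y=0$. Given a tensor $B$, let $\psi_y$ be the deviation of $(B,y^*\otimes y^*)$ from its mean. The Cauchy--Schwarz inequality then yields
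\begin{equation}\label{var}
\operatorname{Var}\,(B,y^*\otimes y^*)\leq16\|B\|^2/n .
\end{equation}

Choose an orthonormal basis $b_1,b_2,\dots$ of the span of the $y^*$ such that the coordinates $y_i=(y^*,b_i)$ satisfy $\E y_iy_j=0$ for $i\neq j$. Put $c_i=\E y_i^2$, and let $c=c_1$ be the largest of these. We have $\sum c_i=\frac52$ and, for every $y\in S$,
\begin{equation}\label{moment}
\sum_ic_iy_i^2=\frac1n\sum_{z\in S}(y^*,z^*)^2\geq\frac14+\frac6n .
\end{equation}
Averaging gives $\frac52c\geq\frac14+\frac6n$, that is, $c\geq85/826$. By \eqref{var} with $B=b_1\otimes b_1$ and $B=\frac12(b_1\otimes b_i+b_i\otimes b_1)$, we have $\E y_1^4\leq c^2+16/n$ and $\E y_1^2y_i^2\leq8/n$ for $i\neq1$. Multiplying \eqref{moment} by $y_1^2$ and averaging, we find
\[
c\Big(\frac14+\frac6n\Big)\leq c\Big(c^2+\frac{16}n\Big)+\frac8n\Big(\frac52-c\Big),
\]
or $826\,c(\frac14-c^2)-2c-20\leq0$. The left side is concave for $c\geq0$, and it exceeds $0.1$ both at $85/826$ and at $0.438$. Hence $c>0.438$.

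Now $y_1^2$ has mean $c$ and variance at most $16/826$. By the one-sided Chebyshev inequality, the proportion of $y\in S$ with $y_1^2\geq0.287$ is at least $0.151^2/(0.151^2+16/826)>0.54$. After changing the sign of $b_1$ if necessary, the set $S'$ of $y\in S$ with $y_1\geq\sqrt{0.287}$ has more than $222$ elements. The vector $v+\sqrt{0.287}\,b_1$ shows that $S'$ has level $0.787$. So $S'$ is dense, and $\varphi_{S'}(x)=\varphi_{S'}(x')=1$.
\end{proof}

From now on, assume that $G$ has minimal degree at least $2485$. Let $M(x)$ be the set of neighbors of $x$ that lie in no quasi-clique containing $x$. Note that $(\overline x,y)\geq1$ for $y\in M(x)$.

\begin{lemma}\label{seven}
Each $x\in X$ lies in a quasi-clique with at least $700$ elements.
\end{lemma}
\begin{proof}
Let $x$ lie in $j$ quasi-cliques. The set of neighbors of $x$ has level $\frac13$, and $2485/3-3>825$. So $j\geq1$ by Lemma \ref{level} and Proposition \ref{edge}. The same two results show that $|M(x)|\leq828/\mu$ if $M(x)$ has level $\mu$.

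If $j=3$, then $M(x)$ is empty by Lemma \ref{three}. If $j\leq2$, then \eqref{rough} with $u=\overline x$ and $n=210$ shows that $M(x)$ has level
\[
\frac{(1-6j/210)^2}{3-j+4j^2/210}.
\]
This exceeds $0.467$ for $j=1$ and $0.82$ for $j=2$, so $|M(x)|\leq1773$ and $|M(x)|\leq1009$, respectively. In all three cases $(2485-|M(x)|)/j\geq700$.
\end{proof}

\begin{proposition}\label{large}
If $x\in X$ lies in only one quasi-clique, then this quasi-clique has at least $1960$ elements.
\end{proposition}
\begin{proof}
Let the quasi-clique be $Q_g$, put $r=\overline x=x-g$, and suppose that $|Q_g|<1960$. By density, $x$ has at most one neighbor in $Q_{-g}$. So $M=M(x)\setminus Q_{-g}$ has at least $520$ elements, and $(r,y)=1$ for $y\in M$.

Since $r$ is orthogonal to $F$, Lemma \ref{four} shows that each quasi-clique contains at most four elements of $M$. Since $(r,\overline y)=1$, Lemma \ref{three} shows that each $y\in M$ lies in at most two quasi-cliques. Call distinct $y,z\in M$ \emph{linked} if some fat vector is orthogonal to neither. Then each element of $M$ is linked to at most $14$ others.

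For $y\in M$ choose $f_y$ with $y\in Q_{f_y}$ and $|Q_{f_y}|\geq700$, and put $r_y=y-f_y$. Then $(r,r_y)=1$, and $(r_y,r_z)=(r_y,z)=(y,z)$ if $y\neq z$ are not linked. For a combination of at most four of the vectors $r$ and $r_y$, we may use \eqref{rough} with $n=700-32=668$.

Taking $u=r$ shows that $M$ has level $0.489$. So some $y\in M$ has at least $252$ neighbors in $M$. Let $S$ be the set of those not linked to $y$. Then $|S|\geq238$, and $(r,t)=(r_y,t)=1$ for $t\in S$. We claim that $S$ contains a dense set. This finishes the proof, because the quasi-clique of that set contains $x$ and differs from $Q_g$.

Suppose first that some $z\in S$ is linked to all its neighbors in $S$. At least $223$ elements $t\neq z$ of $S$ are not linked to $z$, and they satisfy $(r_z,t)\leq0$. The vector $u=(r+r_y-r_z)/2$ has $u^2=1$ and $\ell(u)\leq\frac32$, and $(u,t)\geq1$ for these $t$. By \eqref{rough} they form a set of level $0.9$, which is dense.

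Otherwise, each $z\in S$ has a neighbor $z'\in S$ not linked to it. The vectors $r,r_y,r_z,r_{z'}$ have pairwise products $1$. Hence
\[
u_1=\tfrac15(2r+2r_y-3r_z+2r_{z'}),\qquad u_2=\tfrac15(3r+3r_y-2r_z-2r_{z'})
\]
have norm $\frac65$, and $\ell(u_i)\leq2$. Let $t\in S$ be a non-neighbor of $z$. Unless $t$ is one of the at most four elements of $M\cap Q_{-f_z}$, we have $(r_z,t)\leq0$. Then $(u_1,t)\geq\frac65$ if $(r_{z'},t)\geq1$, and $(u_2,t)\geq\frac65$ if $(r_{z'},t)\leq0$. By \eqref{rough}, each set $\{t\in S\mid(u_i,t)\geq\frac65\}$ has level
\[
\frac{(1.2-12/668)^2}{1.2+16/668}>1.14,
\]
and so has at most $14$ elements. Thus $z$ has at most $32$ non-neighbors in $S$. As $6\cdot32+42\leq238$, the set $S$ is dense by Lemma \ref{dense}.
\end{proof}

\section{Minimal forbidden families}\label{forb}

In this section, a \emph{family} is a finite family of vectors of norm $1$ or $2$ with integral inner products. It is \emph{forbidden} if it is not semidefinite. Give a vector $z$ the weight $\kappa(z)=1$ if $z^2=2$ and $\kappa(z)=8$ if $z^2=1$. For a forbidden family $Z$, define
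\[
N(Z)=\min\bigg\{\frac{\big(\sum_z\kappa(z)|t_z|\big)^2}{-u^2}\ \bigg|\ u=\sum_{z\in Z}t_zz\text{ is negative}\bigg\}.
\]
If $Y\subseteq Z$ is also forbidden, then $N(Y)\geq N(Z)$.

\begin{lemma}\label{dual}
There is $w\in\spn Z$ with $-w^2=N(Z)$ and $|(w,z)|\leq\kappa(z)$ for all $z\in Z$.
\end{lemma}
\begin{proof}
Let $u$ attain the minimum $N=N(Z)$, with $\sum\kappa(z)|t_z|=1$. For real $t$ we have $-N(u+tz)^2\leq(1+\kappa(z)|t|)^2$, with equality at $t=0$. So $N|(u,z)|\leq\kappa(z)$, and we take $w=Nu$.
\end{proof}

\subsection{Reduction to $E_{10}$}

\begin{proposition}\label{classify}
Let $Y$ be a minimal forbidden family with $N(Y)\geq830$. Then $Y$ is a root basis of a lattice isometric to $E_{10}$, and some nine vectors of $Y$ have a positive definite Gram matrix.
\end{proposition}
\begin{proof}
By Theorem \ref{ten}, $|Y|\leq10$. The Gram matrix of $Y$ has exactly one negative eigenvalue, by interlacing. It is non-singular, since otherwise a kernel vector could be used to cancel one coefficient of a negative vector.

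Write $Y=\{y_i\}$, and let $\{\omega_i\}$ be the dual basis of $\spn Y$. Minimality says that each $\omega_i^\perp$ is semidefinite, which is equivalent to $\omega_i^2\leq0$. After changing signs in $Y$, all the $\omega_i$ lie in the same half of the cone $\{u\mid u^2\leq0\}$, and so $(\omega_i,\omega_j)\leq0$ for all $i,j$. By Lemma \ref{dual}, the vector $w_Y=\sum\kappa(y_i)\omega_i$ has $-w_Y^2\geq N(Y)\geq830$.

If $(y_i,y_j)>0$ with $i\neq j$, replace $y_i$ by its reflection $y_i-ty_j$, where $t=2(y_i,y_j)/y_j^2$. This preserves the norms and the lattice, and it replaces $\omega_j$ by $\omega_j+t\omega_i$. So the new family is again minimal forbidden, and $-w_Y^2$ increases strictly. Only finitely many Gram matrices can occur: the entries have absolute value at most $2$ if $|Y|\geq3$, and the determinant is fixed if $|Y|=2$. We therefore reach a family $Y'$ in which distinct vectors have non-positive products. Put $w=w_{Y'}$. Then $-w^2\geq830$ and $(w,y)=\kappa(y)$ for $y\in Y'$.

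Join two vectors of $Y'$ if their product is non-zero. This graph is connected. Let $D\subseteq Y'$ be minimal such that its Gram matrix is not positive definite. Then $D$ is one of the following, where in (b), (d) and (e) joined vectors have product $-1$:
\begin{enumerate}
\item[(a)] two vectors with negative Gram determinant;
\item[(b)] a triangle with norms $1,2,2$;
\item[(c)] an extended Dynkin diagram of vectors of norm $2$;
\item[(d)] a path with two ends of norm $1$ and $j\geq0$ inner vectors of norm $2$;
\item[(e)] a path consisting of a vector of norm $1$ followed by $j\geq0$ vectors of norm $2$, with two further leaves of norm $2$ attached to its last vector.
\end{enumerate}
Indeed, a product at most $-2$ gives (a) or $\widetilde A_1$, so assume that there is none. If all norms are $2$, we get (c) by Smith's theorem \cite[\S3.1]{BH}. If two vectors have norm $1$, a shortest path between two such vectors gives (d). If exactly one has norm $1$, then $D$ is not a path starting there, since such a path is positive definite. Walking from this vector to the first branching gives (e) or a triangle.

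In cases (a) and (b) we have $D=Y'$. In (a), with norms $a,d$ and product $-b$, we get $-w^2\leq64(a+d+2b)/(b^2-ad)\leq224$. In (b) we get $-w^2=98$. So these cases do not occur.

In the other cases, $D$ is semidefinite, and the radical of its span is spanned by a vector $\nu$ with coprime positive integer coefficients. Some $x\in Y'\setminus D$ has $(x,\nu)=-k<0$, and $Y'=D\cup\{x\}$ by minimality. Put $h=(w,\nu)$. Since $|D|\leq9$, we have the following values. In (c), $h\leq18$, except that $h=30$ for $\widetilde E_8$. In (d), $h=16+j$ with $j\leq7$. In (e), $h=18+2j$ with $j\leq6$.

The orthogonal complement of the plane spanned by $x$ and $\nu$ is positive definite. If $w'$ is the component of $w$ in this complement, then
\[
-w^2=x^2(h/k)^2+2\kappa(x)(h/k)-(w',w').
\]
For $h/k\leq18$ this is at most $684$. Hence $k=1$ and $h>18$, and then $-w^2\leq2h(h+1)-(w',w')$. The vector $x$ is joined to a single $v\in D$, whose coefficient in $\nu$ is $1$. So $(w',w')$ is at least the norm of the projection of $w$ onto the span of $D\setminus\{v\}$.

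In (d) and (e), each component of $D\setminus\{v\}$ is a path starting at a vector of norm $1$. The partial sums along such a path are orthonormal, and their products with $w$ are $8,9,10,\dots$. In (d) this gives $-w^2\leq2h(h+1)-64(j+1)\leq592$. In (e) it gives $-w^2\leq2h(h+1)-\sum_{i=8}^{9+j}i^2$, and for $j=1,\dots,6$ the right side equals
\[
595,\quad646,\quad690,\quad725,\quad749,\quad760 .
\]
So $D=\widetilde E_8$ and $D\setminus\{v\}=E_8$. The projection is the Weyl vector of $E_8$, of norm $620$. If $x^2=1$, then $-w^2\leq900+480-620=760$. Hence $x^2=2$, and $Y'$ is the diagram $E_{10}$. This proves the first assertion.

Now apply Lemma \ref{chamber} to the original $Y$ and $w_Y$. The $c_i$ are integers, so they are $0$ or $1$. As $\Delta<226<30+61+76+93$, at least seven nodes have $c_i=1$. The support of each $y\in Y$ contains exactly one of these nodes, and every node lies in some support. So some node $i\neq1$ lies in exactly one support. The other nine vectors of $Y$ lie in the span of the $r_j$ with $j\neq i$, which is positive definite.
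\end{proof}

\subsection{Adding one vector}

\begin{proposition}\label{add}
Let $Y\cup\{y\}$ be a family in which $Y$ is minimal forbidden and $y$ is not orthogonal to $Y$. Suppose that $N(Y\cup\{y\})\geq830$. Then $y^2=2$, and the projection $p$ of $y$ onto $\spn Y$ is a root whose coefficients with respect to $Y$ lie in $\{0,\pm1\}$.
\end{proposition}
\begin{proof}
By Proposition \ref{classify}, $Y$ is a root basis of $E_{10}$, and every forbidden subfamily with ten members has Gram determinant $-1$. As $E_{10}$ is unimodular, $p$ is a non-zero vector of $E_{10}$. Put $q=y-p$ and $\kappa=\kappa(y)$.

Suppose that $q^2<0$. Then the Gram matrix of $Y\cup\{y\}$ has two negative eigenvalues and a positive integral determinant $d_{11}$. So every subfamily with ten members is forbidden. Take nine vectors of $Y$ with positive definite Gram matrix. Its determinant $d_9$ is even, as they span an even lattice of odd rank. Sylvester's determinant identity gives $d_9d_{11}=(-1)(-1)-b^2$ for some integer $b$. This is impossible.

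Suppose that $q^2>0$. Then $p^2\leq0$, since $p^2$ is even. Take $w$ from Lemma \ref{dual} for $Y\cup\{y\}$, and write $w=w_0+tq$ with $w_0\in\spn Y$. Then $N_0:=-w_0^2\geq830$, and Lemma \ref{chamber} applies to $w_0$. From $|(w_0,p)+tq^2|\leq\kappa$ we get, provided that $|(w_0,p)|\geq\kappa$,
\begin{equation}\label{gain}
830\leq-w^2\leq N_0-\frac{(|(w_0,p)|-\kappa)^2}{y^2-p^2}.
\end{equation}
Here $(y^2,\kappa)$ is $(2,1)$ or $(1,8)$. If $p^2=0$, then Lemma \ref{chamber} gives $0\leq\Delta<226$, $N_0\leq1240-1.8\Delta$ and $|(w_0,p)|\geq30-\Delta/38$. So the right side of \eqref{gain} is at most
\[
1240-1.8\Delta-\frac{(30-\kappa)^2}{y^2}+1.2\Delta\leq819.5 .
\]
If $p^2\leq-2$, then $|(w_0,p)|\geq\sqrt{-p^2N_0}>40$. The fraction in \eqref{gain} is then at least $N_0(1-\kappa/40)^2\cdot2/(y^2+2)>0.4N_0$, and the right side is at most $0.6\cdot1240=744$. Both cases contradict \eqref{gain}.

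Hence $q^2=0$, and so $y^2=p^2=2$. If $p$ has a coefficient $k\neq0$ at $y_i\in Y$, then exchanging $y_i$ for $y$ gives ten vectors with Gram determinant $-k^2$. They form a forbidden family, so $k=\pm1$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We will deduce Theorem \ref{main}(i) from the following statement.

\begin{theorem}\label{psd}
If $G$ has smallest eigenvalue at least $-3$ and minimal degree at least $2485$, then $U$ is semidefinite.
\end{theorem}

For the proof we need to improve the constant $4$ in \eqref{cross} to $2$. If $S_f$ and $S_g$ have at least $n$ elements and $\{\eta_f,\eta_g\}$ is semidefinite, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{sharp}
|(\eta_f,\eta_g)|\leq2/n .
\end{equation}
The next lemma allows us to arrange this.

\begin{lemma}\label{delete}
Let $W$ be a subspace of $U$ containing $V+\rad U$ with codimension at most $t$. Let sets $S_f\subseteq Q_f$ be given for some fat vectors $f\in W$. Then we can delete at most $80t$ elements from each $S_f$ so that the remaining vectors $y-f$, $y\in S_f$, together form a semidefinite family. If all the vectors $y-f$ are orthogonal to a fixed negative vector of $W$, then $80(t-1)$ deletions suffice.
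\end{lemma}
\begin{proof}
If the family is not semidefinite, then by Theorem \ref{ten} at most ten of its members span a negative vector. Delete the elements exceptional for one of these members. By Lemma \ref{four} there are at most $80$ in each $S_f$. Repeating this produces pairwise orthogonal negative vectors in $W$. Since $V+\rad U$ is semidefinite, $W$ does not contain $t+1$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{psd}]
Suppose that $U$ is not semidefinite. For $Z\subseteq X$, let $\overline Z$ be the family of its reduced vectors. Call $Z$ forbidden if $\overline Z$ is not semidefinite, and write $N(Z)$ for $N(\overline Z)$. As $U$ is the orthogonal sum of $\spn F$ and $\spn\overline X$, forbidden sets exist.

Call $z\in X$ \emph{single} or \emph{double} if it lies in exactly one or two quasi-cliques. By Lemmas \ref{three} and \ref{seven}, all other elements have their reduced vectors in $\rad U$. For single $z$, write $\overline z=z-f(z)$. Call $f\in F$ \emph{large} if $|Q_f|\geq1960$. By Proposition \ref{large}, each $f(z)$ is large. We distinguish two cases.

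\emph{Case I: no union $Q_f\cup Q_g$ with $f,g$ large is forbidden.} Then $F\cup Q_f\cup Q_g$ is semidefinite for all large $f$ and $g$, so \eqref{sharp} holds for them without any deletion. We call every minimal forbidden set \emph{admissible}.

\emph{Case II: some such union is forbidden.} We call a minimal forbidden set \emph{admissible} if, up to signs, it is contained in such a union.

In both cases $f=g$ is allowed. Let $Y$ be any admissible set. Let $Z\supseteq Y$ contain one element from each pair $\pm y$ in $X$ such that $\overline y$ is not orthogonal to $\overline Y$.

\medskip
\noindent\textbf{Step 1.} \emph{$N(Y)\geq830$, and $N(Y\cup\{y\})\geq830$ for all $y\in Z\setminus Y$.}

Let $Y_1$ be one of these sets, so $|Y_1|\leq11$. We treat $Y_1=Y$ first. When $Y_1\neq Y$, we may therefore assume by Proposition \ref{classify} that all elements of $Y$ are single.

For each $Q_f$ meeting $\pm Y_1$, form $S_f$ by deleting the at most $132$ elements exceptional for some member of $\overline{Y_1}$. Let $F_1$ consist of the vectors $\pm f(z)$ with $z\in Y_1$ single. In Case II, apply Lemma \ref{delete} to the sets $S_f$, $f\in F_1$, with $W=V+\rad U+\spn F_1$. If $Y_1=Y$, we can take $t=2$. Otherwise we take $t=3$ and use a negative vector in $\spn\overline Y\subseteq W$. Either way, at most $160$ further elements are deleted from each set. So in both cases $|S_f|\geq1660$ for $f\in F_1$, and \eqref{sharp} holds on $F_1$ with $n=1660$.

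Put $\eta(z)=\sum_{f:\,z\in Q_f}\eta_f$. If $z\in Y_1$ is double, then one of its two sets $S_f$ has at least $700-132=568$ elements, and the other has at least $90$. By \eqref{sharp} and \eqref{cross}, for $z,z'\in Y_1$ the number $|(\eta(z),\eta(z'))|$ is at most
\[
\frac2{1660},\qquad\frac8{1660}\qquad\text{or}\qquad\frac4{90}+\frac{12}{568},
\]
according as none, one or both of $z,z'$ are double. In each case it is at most $\kappa(\overline z)\kappa(\overline{z'})/830$. For $u=\sum t_z\overline z$, inequality \eqref{basic} now gives $-u^2\leq(\sum\kappa(\overline z)|t_z|)^2/830$, as required.

\medskip
\noindent\textbf{Step 2.} \emph{$Z=Y$, and up to signs $\overline Y$ is a set of simple roots of $E_{10}$.}

By Proposition \ref{classify}, $\overline Y$ is a root basis of a copy of $E_{10}$. Let $y\in Z\setminus Y$. By Proposition \ref{add}, $y$ is single and $\overline y=p+q$, where $p$ is a root of $E_{10}$, $q^2=0$ and $\ell(q)\leq11$. The vector $q$ is orthogonal to $F$ and involves only large fat vectors. If $(q,x)\geq1$ for some $x\in X$, then \eqref{rough} for $3q-x$, with $n=1960-88-12$, gives $0\leq-3+4\cdot33^2/1860$. This is false, so $q\in\rad U$.

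Thus, modulo $\rad U$, all members of $\overline Z$ are roots of $E_{10}$. If two distinct elements $y,y'\in\pm Z$ give the same root, then $1\geq(y,y')=2+(f(y),f(y'))$, so $f(y')=-f(y)$. Hence each pair $\pm r$ of roots comes from at most two elements of $Z$.

For $z\in Z$, the vector $f(z)=z-\overline z$ lies in $W=V+\rad U+\spn\{f(y)\mid y\in Y\}$. In Case II, Lemma \ref{delete} applies to this $W$ with $t=2$ and a negative vector in $\spn\overline Y$. Together with \eqref{basic}, this gives the following in both cases.
\begin{quote}
$(*)$ Suppose that each $Q_{f(z)}$, $z\in Z$, has at least $n+80$ elements that are exceptional for no member of $\overline Y$. Then there are sets $S_{f(z)}$ of such elements satisfying \eqref{sharp}, and $N(Z)\geq n/2$.
\end{quote}

At most $80$ elements of each quasi-clique are exceptional for a member of $\overline Y$. So $(*)$ applies with $n=1800$, and $N(Z)\geq900$. Lemmas \ref{dual} and \ref{chamber}(iii) give $|Z|\leq42$.

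If $x\notin\pm Z$ is a neighbor of $z\in Z$, then $(x,\overline z)=0$, so $x\in Q_{f(z)}$. Such an $x$ is exceptional for no member of $\overline Y$. There are at least $2485-41=2444$ of these neighbors, so $(*)$ applies with $n=2364$, and $N(Z)\geq1182$. By Lemmas \ref{dual} and \ref{chamber}(iii), only simple roots and their negatives occur in $\overline Z$. After changing signs, we may write $Y=\{y_1,\dots,y_{10}\}$ with $\overline{y_i}=r_i$. Put $\rho=\sum\alpha_i\overline{y_i}$.

Suppose that $Z\neq Y$. Then some $y\in X\setminus\pm Y$ gives the same root as some $y_i$, and $(\overline y+\overline{y_i})/2\in V$. Substituting this vector for $\overline{y_i}$ in $\rho$ gives $u$ with $u^2=-1240$ and $\ell(u)\leq1210$. By \eqref{basic} and $(*)$, $1240\leq2\cdot1210^2/2364<1239$. Hence $Z=Y$.

\medskip
\noindent\textbf{Step 3.} \emph{For each $f=\pm f(y_i)$, the set $S_f:=Q_f\setminus\pm Y$ has at least $2479$ elements.}

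Let $T=\{i\mid f(y_i)=\pm f\}$. We saw that all neighbors of $y_i$ outside $\pm Y$ lie in $Q_{f(y_i)}$. So it suffices to find $i\in T$ such that $(y_i,y_j)\neq0$ for at most six $j\neq i$. We have $(y_i,y_j)=(r_i,r_j)+(f(y_i),f(y_j))\in\{0,\pm1\}$. So such a node $j$ either lies in $T$ and is not joined to $i$ in the diagram, or lies outside $T$ and is joined to $i$. The following choices work.
\begin{itemize}
\item If $|T|\leq5$, take any $i\in T\setminus\{7\}$, or $i=7$ if $T=\{7\}$.
\item If $|T|\in\{6,7\}$, then $T$ contains an edge, because the diagram has a perfect matching. Take an end of this edge other than $7$.
\item If $|T|=8$, then $T$ contains one of $\{1,2\}$, $\{8,9\}$, $\{7,10\}$. Take its leaf.
\item If $|T|=9$, then $T$ contains $\{1,2,3\}$ or $\{4,5,6\}$. Take the middle node.
\item If $|T|=10$, take $i=7$.
\end{itemize}

\noindent\textbf{Step 4.} \emph{The contradiction.}

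Write $\rho=v-\sum a_ff$, so that $\sum|a_f|\leq1240$. By Step 2, the sets $S_f$ of Step 3 have no elements exceptional for $\rho$. Put $\theta=2/2481$ and $\zeta_f=\theta f-(1-\theta)\eta_f$. Since $(f,\eta_f)=0$,
\[
\zeta_f^2\leq\theta^2+\frac{2(1-\theta)^2}{2479}=\frac2{2481}.
\]
The vector $\rho+\sum a_f\zeta_f=v-(1-\theta)\sum a_fm(S_f)$ lies in $V$, and $\rho$ is orthogonal to each $\zeta_f$. So $1240\leq(\sum a_f\zeta_f)^2$. If only one pair $\pm f$ occurs among the $f(y_i)$, or if every pair $\{\zeta_f,\zeta_g\}$ is semidefinite, we obtain the contradiction
\[
1240\leq\frac{2\cdot1240^2}{2481}<1240 .
\]

This leaves only the following situation: we are in Case II, exactly two pairs $\pm f,\pm g$ occur, and $S_f\cup S_g$ is forbidden. Take a minimal forbidden set $Y'\subseteq S_f\cup S_g$. It is admissible, so Step 2 applies to it. We get a second vector $\rho'=v'-b_ff-b_gg$ of norm $-1240$, and $(\rho,\rho')=0$. After removing $\pm Y'$, the sets $S_f$ and $S_g$ have at least $2469$ elements, none exceptional for $\rho$ or $\rho'$.

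Put $a^2=a_f^2+a_g^2$, $b^2=b_f^2+b_g^2$ and $d=a_fb_g-a_gb_f$. Both $a^2$ and $b^2$ are positive, as $\rho,\rho'\notin V$. We have $b^2\leq1240^2$. Since both pairs occur in $Y$, we also have $a^2\leq1210^2+30^2<1211^2$. Each of the vectors $b_g\rho-a_g\rho'$ and $b_f\rho-a_f\rho'$ involves only one fat vector, with coefficient $\pm d$. Applying \eqref{basic} to both and adding, we get
\[
1240(a^2+b^2)\leq\frac{4d^2}{2469}\leq\frac{4a^2b^2}{2469}.
\]
Hence $1240(1211^{-2}+1240^{-2})\leq4/2469$. The left side is greater than $0.00165$ and the right side is less than $0.00163$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Example \ref{extremal}. For (i), it suffices to embed $\Lambda(G)$ in a positive definite integral lattice generated by vectors of norm at most $2$. If $\lambda_{\min}\geq-2$, then $\Lambda(G)$ is itself such a lattice. Otherwise $\lfloor\lambda_{\min}\rfloor=-3$. By Theorem \ref{psd}, $U/\rad U$ is Euclidean. The images of the fat vectors and the reduced vectors generate an integral lattice containing $\Lambda(G)$, and they have norm at most $2$ by Lemma \ref{seven}.
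\end{proof}

\section{Trees that are not $s$-integrable}\label{trees}

In this section we prove Theorem \ref{second}. We build an infinite tree with three rays. One ray is chosen greedily, as in Shearer's construction of limit points of spectral radii \cite{Shearer}. The other two force a certain integer to have short expansions in two unrelated bases, as in the theorem of Senge and Straus \cite{SS}. An elementary lemma is enough for our purpose.

\begin{lemma}\label{sparse}
Let $|\cdot|$ be an absolute value on a field of characteristic $0$, let $|\zeta|>1$, and let $B,C>0$. There is an integer $L\geq1$ with the following property. Suppose that the coefficients of $P\in\Z[t]$ have $\ell^1$-norm at most $B$, and that $|P(\zeta)|\leq C$. Then the terms of $P$ can be partitioned into a polynomial of degree at most $L$ and some \emph{blocks}, where each block vanishes at $\zeta$ and has exponents differing by at most $L$.
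\end{lemma}
\begin{proof}
Otherwise, choose a counterexample for each $L$. Pass to a subsequence on which the list of non-zero coefficients is constant, and on which the least exponent and each gap between consecutive exponents is either constant or tends to infinity. The polynomials then have the form $P_0+\sum_{k\geq1}t^{n_k}P_k$, with fixed $P_k$, $n_1\to\infty$ and $n_{k+1}-n_k\to\infty$. If $P_k(\zeta)\neq0$ for some $k\geq1$, then the last such term dominates and $|P(\zeta)|\to\infty$. So all the $t^{n_k}P_k$ are blocks for large $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(i) Let $\theta=(3-\sqrt5)/2$ and $\sigma=(4-\sqrt7)/3$. They lie in $(0,\frac12)$ and satisfy $\theta+\theta^{-1}=3$ and $\sigma+\sigma^{-1}=\frac83$. Define $\tau_i\in[\frac12,\frac56)$ and integers $k_i\geq0$ by
\[
\tau_0=3-\theta-\sigma-k_0/3,\qquad\tau_i=3-\tau_{i-1}^{-1}-k_i/3\quad(i\geq1).
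\]
This is possible because $3-\tau_{i-1}^{-1}\geq1$. The $k_i$ are bounded, and $k_0\geq4$.

Let $T$ consist of a vertex $o$ and three rays $(a_i)_{i\geq1}$, $(b_i)_{i\geq1}$, $(c_i)_{i\geq1}$ whose first vertices are joined to $o$, together with $k_0$ leaves at $o$, one leaf $b_i'$ at each $b_i$, and $k_i$ leaves at each $c_i$. Put
\[
x(o)=1,\qquad x(a_i)=\theta^i,\qquad x(b_i)=\sigma^i,\qquad x(c_i)=\tau_0\cdots\tau_{i-1},
\]
and give each leaf one third of the value of its neighbor. Then $x$ is positive and summable, and $Mx=0$ for $M=3I-A(T)$. By the Perron--Frobenius theorem, all finite subtrees have spectral radius less than $3$. Those containing $o$ and its neighbors have smallest eigenvalue in $(-3,-2)$. Suppose that all of these are $s$-integrable.

As $T$ is bipartite, changes of sign turn $3I+A(T)$ into $M$. So every finite principal submatrix of $sM$ is a Gram matrix of integer vectors, each having at most $3s$ non-zero coordinates. Enumerate the vertices. By permuting coordinates, we may assume that the first $n$ vectors use only the first $3sn$ coordinates, for every $n$. K\H{o}nig's lemma then gives such a representation of all of $sM$. Regard each coordinate as a function $v\colon V(T)\to\Z$. Then $sM=\sum_vvv^T$, and each vertex lies in the support of at most $3s$ of these functions.

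For finitely supported $y$ we have $(v\cdot y)^2\leq s\,y\cdot My\leq6s\,y\cdot y$. Taking for $y$ the finite truncations of $v$ gives $v\cdot v\leq6s$. Taking the truncations of $x$ then gives $v\cdot x=0$.

Fix $v$, and put
\[
P(t)=\sum_iv(a_i)t^i,\qquad R(t)=\sum_i\big(3v(b_i)+v(b_i')\big)t^i .
\]
Their coefficients have $\ell^1$-norm at most $18s$. Write $P(\theta)=p+q\theta$ with $p,q\in\Z$. The values of $x$ on $o,c_1,c_2,\dots$ satisfy a linear recurrence with rational coefficients, so they lie in $\Q+\Q(\theta+\sigma)$. Hence $v\cdot x=0$ gives $P(\theta)+R(\sigma)/3\in\Q+\Q(\theta+\sigma)$. As $1,\theta,\sigma$ are linearly independent over $\Q$, we get $R(\sigma)\in\Q+3q\sigma$. Taking conjugates,
\[
P(\theta^{-1})-P(\theta)=q(\theta^{-1}-\theta),\qquad R(\sigma^{-1})-R(\sigma)=3q(\sigma^{-1}-\sigma).
\]

Extend the $3$-adic absolute value to $\Q(\sqrt7)$. Since $|\sigma+\sigma^{-1}|_3=3$, some $\zeta\in\{\sigma,\sigma^{-1}\}$ has $|\zeta|_3=3$. The second equation gives $|R(\zeta)|_3\leq1$. By Lemma \ref{sparse}, $R(\zeta)$ lies in a finite set depending only on $s$, and hence so does $q$. The first equation now bounds the real number $|P(\theta^{-1})|$ in terms of $s$. By Lemma \ref{sparse} again, there is $L$, independent of $v$, such that $P$ splits into a polynomial of degree at most $L$ and blocks. The blocks vanish at $\theta^{-1}$, and so also at $\theta$. Fix such a splitting for each $v$.

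Say that $v$ \emph{crosses} $i$ if one of its blocks has an exponent at most $i$ and an exponent greater than $i$. Each $v$ crosses at most $6sL$ integers, and each integer is crossed by at most $3sL$ functions $v$. Fix $j>L+18s^2L^2$. Then there are $j'$ and $j''$ with $L\leq j'<j<j''$ such that no $v$ crossing $j$ crosses $j'$ or $j''$. Define
\[
y(a_i)=\theta^i\quad(i>j),\qquad z(a_i)=\theta^{-i}\quad(j'<i\leq j''),
\]
and let $y$ and $z$ vanish elsewhere. If $v$ does not cross $j$, then $v\cdot y=0$. If it does, then $v\cdot z=0$. Therefore $s\,z\cdot My=\sum_v(v\cdot z)(v\cdot y)=0$. But $My$ equals $-\theta^{j+1}$ at $a_j$, $\theta^j$ at $a_{j+1}$, and $0$ elsewhere. So $z\cdot My=\theta^{-1}-\theta\neq0$, a contradiction.

(ii) By (i), there is a finite tree $H$ with smallest eigenvalue in $(-3,-2)$ which is not $2s$-integrable. Some irreducible orthogonal summand $\Lambda$ of $\Lambda(H)$ is not $2s$-integrable. It is then neither $s$-integrable nor $2$-integrable. The lattice $\Lambda$ is generated by vectors of norm at most $3$, but not by vectors of norm at most $2$. It has no vector of norm $1$, as such a vector would split off.

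Let $\Lambda'\neq0$ be the sublattice generated by the vectors of norm $3$. Suppose that a root $r$ has $(r,u)>0$ for some $u$ of norm $3$. Then $(u-r)^2=5-2(r,u)$ must equal $3$, so $r\in\Lambda'$. Thus the roots outside $\Lambda'$ are orthogonal to $\Lambda'$, and $\Lambda=\Lambda'$ by irreducibility.

(iii) Let $H$ be as in (ii), and let $n\geq\max\{k,2\}$. The Cartesian product $H\,\square\,K_n$ is connected, has minimal degree $n$, and has smallest eigenvalue in $(-4,-3)$. In its lattice, the differences of the generators indexed by $(u,1)$ and $(u,2)$, for $u\in V(H)$, have Gram matrix $2(A(H)+3I)$. If the product were $s$-integrable, then $H$ would be $2s$-integrable.
\end{proof}

Theorems \ref{main} and \ref{second} leave the following question open.

\begin{problem}
Determine the least $k$ for which there is an $s$ such that every graph with smallest eigenvalue at least $-3$ and minimal degree at least $k$ is $s$-integrable. Our results give $2\leq k\leq2485$.
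\end{problem}

\end{document}
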